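\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{co}{Corollary}
\theoremstyle{remark}
\newtheorem*{re}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[A short proof of Mersmann's finiteness theorem]{A short proof of Mersmann's finiteness theorem for holomorphic eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that each weight admits only finitely many simple holomorphic eta quotients. A single convolution estimate bounds the sum of the absolute values of the exponents of a holomorphic eta quotient in terms of its weight alone, and the theorem follows by passing to a subsequence. We also obtain an explicit bound on the levels.
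\end{abstract}

\maketitle

\section{Introduction}

For $z$ in the upper half-plane and $q=e^{2\pi iz}$, let
\[
\eta(z):=e^{\pi iz/12}\prod_{j=1}^{\infty}(1-q^j)
\]
be Dedekind's eta function, and put $\eta_d(z):=\eta(dz)$ for $d\in\N=\{1,2,\dots\}$. A function
\[
f=\prod_{d\in\N}\eta_d^{X(d)}
\]
with integer exponents $X(d)$, almost all zero, is called an \emph{eta quotient}. Its \emph{weight} is $\frac12\sum_d X(d)$, and its \emph{level} $N$ is the least common multiple of the $d$ with $X(d)\neq0$. It is modular of this weight on $\Gamma_0(N)$, with a multiplier system, and it is called \emph{holomorphic} if its orders at the cusps are all nonnegative.

The quotient $f$ is \emph{primitive} unless $f(z)=h(\nu z)$ for another eta quotient $h$ and an integer $\nu>1$. A holomorphic eta quotient of level $N$ is \emph{quasi-irreducible} unless it is the product of two nonconstant holomorphic eta quotients whose levels divide $N$. If it has both properties, it is \emph{simple}. Our subject is the following statement, conjectured by Zagier (see \cite{Z}) and proved by Mersmann \cite{M} in 1991:
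\begin{quote}
\textbf{Mersmann's theorem.} \emph{For every integer $k$, the set of simple holomorphic eta quotients of weight $k/2$ is finite.}
\end{quote}

K\"ohler \cite[p.~117]{K} found the original proof too long to include in his monograph, and Bhattacharya \cite{B1} responded with a much shorter one. The latter is the simplest proof that we know of, and it is the one cited in the recent work of Gu and Yang \cite{GY}. Its core is a lower bound for the total pole order of a nonholomorphic eta quotient. That bound involves a function defined by recursion on the weight, and it is proved by induction on the level, using block matrix estimates, Atkin--Lehner involutions and the Prime Number Theorem. For the analogous finiteness theorem at a fixed level see \cite{B2}, and for the classification in weight $1/2$ see \cite{B3}.

The proof given here needs none of these tools. We bound the exponents first, without any information on the level: every holomorphic eta quotient of weight $k/2>0$, simple or not, satisfies
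\begin{equation}\label{eq:intro}
\sum_d|X(d)|=O\bigl(k\log^4(2k)\bigr).
\end{equation}
This is shown in Section~\ref{sec:bound}. Once the number of factors is bounded, the theorem follows from the subsequence argument of Section~\ref{sec:finite}. The only results quoted without proof are the formula for the orders at the cusps and Mertens' estimate for a product over primes. Section~\ref{sec:explicit} is not needed for the theorem. There we make the second step quantitative and bound the level by a doubly exponential function of the right side of (\ref{eq:intro}).

\section{Notation and basic facts}

Let $G$ be the multiplicative group of positive rational numbers. The letter $p$ always denotes a prime, and $v_p$ is the $p$-adic valuation. For $U,V:G\to\R$ we write
\[
\sigma(U):=\sum_{t\in G}U(t),\quad \|U\|:=\sum_{t\in G}|U(t)|,\quad (U*V)(t):=\sum_{d\in G}U(t/d)V(d),
\]
whenever the sums converge absolutely. Let $\delta_u$ be the indicator function of $\{u\}$. The summable functions form a commutative ring under $*$ with identity $\delta_1$, in which $\sigma(U*V)=\sigma(U)\sigma(V)$ and $\|U*V\|\leq\|U\|\,\|V\|$.

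From now on, $X$ denotes a function $G\to\Z$ whose support is a finite subset of $\N$, and $\eta^X:=\prod_d\eta_d^{X(d)}$. This has weight $\sigma(X)/2$. If $X\neq0$, then $\eta^X$ is nonconstant, since it equals a power of $q$ times $1-X(d)q^d+\cdots$, where $d$ is the least element of the support.

Define $K:G\to(0,1]$ by
\[
K(t):=\prod_p p^{-|v_p(t)|},\quad\text{that is,}\quad K(a/b)=\frac1{ab}\ \text{ for coprime }a,b\in\N.
\]
Note that $K$ tends to $0$ along every sequence of distinct elements of $G$.

Let $N$ be the level of $\eta^X$. Every cusp of $\Gamma_0(N)$ is represented by a reduced fraction $a/t$ with $t\mid N$, and by a classical formula (see \cite{L,Ma}) the order of $\eta^X$ at $a/t$ is
\begin{equation}\label{eq:order}
\frac{N}{24\gcd(t,N/t)}\sum_{d\mid N}\frac{\gcd(t,d)^2}{td}X(d)=\frac{N}{24\gcd(t,N/t)}\,(K*X)(t).
\end{equation}
We may drop the restriction $t\mid N$ when testing holomorphy. Indeed, suppose that $X\neq0$, and let $g$ be the greatest common divisor of its support. For $t\in G$, let $t^*$ be the integer such that each $v_p(t^*)$ is the point of the interval $[v_p(g),v_p(N)]$ nearest to $v_p(t)$. If $X(d)\neq0$, then $v_p(t^*)$ lies between $v_p(t)$ and $v_p(d)$, so $K(t/d)=K(t/t^*)K(t^*/d)$. Hence
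\begin{equation}\label{eq:nearest}
(K*X)(t)=K(t/t^*)\,(K*X)(t^*),\qquad g\mid t^*\mid N.
\end{equation}
Together with (\ref{eq:order}), this gives a criterion in which the level does not appear:
\begin{equation}\label{eq:hol}
\eta^X\text{ is holomorphic}\iff (K*X)(t)\geq0\ \text{ for all }t\in G.
\end{equation}

\section{A level-free form of a bound of Mersmann / Rouse--Webb}\label{sec:bound}

For a holomorphic $\eta^X$ of weight $k/2$ and level $N$, it is known that
\begin{equation}\label{eq:RW}
\|X\|\leq k\prod_{p\mid N}\Bigl(\frac{p+1}{p-1}\Bigr)^{\min\{2,v_p(N)\}}.
\end{equation}
This was found independently by Bhattacharya \cite[Corollary~1]{B1} and by Rouse and Webb \cite[Theorem~2]{RW}, and a variant is due to Mersmann. We do not use (\ref{eq:RW}). We prove instead a bound of the same shape in which only small primes occur.

\begin{lem}\label{lem:main}
Let $\eta^X\neq1$ be holomorphic of weight $k/2$, and put $n:=\|X\|$. Then
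\[
n\leq(k+2)\prod_{p\leq n^2}\Bigl(\frac{p+1}{p-1}\Bigr)^2.
\]
\end{lem}

\begin{co}\label{co:norm}
For holomorphic $\eta^X$ of weight $k/2$, the norm $\|X\|$ is bounded in terms of $k$ alone. For $k\geq1$ it is $O(k\log^4(2k))$, with an absolute and effective constant.
\end{co}

\begin{proof}
By Mertens' theorem \cite[Theorem~429]{HW}, $\prod_{p\leq x}(1-1/p)^{-1}=O(\log(2x))$ for $x\geq1$. As $(p+1)/(p-1)\leq(1-1/p)^{-2}$, the lemma gives $n\leq c\,(k+2)\log^4(2n)$ with an absolute constant $c$. This bounds $n$. For $k\geq1$ it yields $n=O(k^2)$, and inserting this in the logarithm gives the stated estimate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $H$ be the subgroup of $G$ generated by the primes $p\leq n^2$. Write $K=K_H+E$, where $K_H$ agrees with $K$ on $H$ and vanishes elsewhere. Put
\[
Y:=K_H*X\qquad\text{and}\qquad C:=\prod_{p\leq n^2}\frac{p+1}{p-1}.
\]

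We first bound $n$ in terms of $Y$. The function $K_H$ is the convolution, over $p\leq n^2$, of the functions $K_p:=\sum_{j\in\Z}p^{-|j|}\delta_{p^j}$. Comparing coefficients shows that $K_p$ has the convolution inverse
\[
L_p:=\frac{(p^2+1)\,\delta_1-p\,\delta_p-p\,\delta_{1/p}}{p^2-1},
\]
and we have $\sigma(K_p)=\|L_p\|=(p+1)/(p-1)$. So $\sigma(K_H)=C$, and $K_H$ has an inverse of norm at most $C$. Therefore
\begin{equation}\label{eq:Y}
\sigma(Y)=Ck\qquad\text{and}\qquad n\leq C\,\|Y\|.
\end{equation}

Next we show that $Y$ is nearly nonnegative. Every coset of $H$ other than $H$ itself has the form $uH$, where $u\neq1$ involves only primes greater than $n^2$. Since $K(uh)=K(u)K(h)$ for $h\in H$, the sum of $K$ over $uH$ is $CK(u)\leq C/n^2$. Thus the nonnegative function $E$ has sum at most $C/n^2$ over every coset of $H$, and so $E*|X|$ has sum at most $C/n$ over every coset. By (\ref{eq:hol}),
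\[
Y=K*X-E*X\geq-E*|X|.
\]
Being integer-valued, $X$ is supported on at most $n$ points, so $Y=K_H*X$ is supported on at most $n$ cosets. Hence the negative part $Y^-:=\max\{-Y,0\}$ satisfies $\|Y^-\|\leq n\cdot C/n=C$. Now (\ref{eq:Y}) gives
\[
n\leq C\,\|Y\|=C\bigl(\sigma(Y)+2\|Y^-\|\bigr)\leq C^2(k+2).\qedhere
\]
\end{proof}

\begin{re}
Recovering the exponents from the orders is the idea behind (\ref{eq:RW}). Up to a scalar, $L_p$ is an interior column of the tridiagonal inverse matrix in \cite[\S2]{B1}, and the device of allowing for a negative part comes from \cite[Lemma~1]{B1}. What we add is the cutoff at $n^2$, which depends on the very quantity to be bounded. Since (\ref{eq:RW}) is attained for every $N$ in a suitable weight \cite{RW}, Corollary~\ref{co:norm} cannot be improved to $O(k)$.
\end{re}

\section{Proof of the finiteness}\label{sec:finite}

Suppose that $f_1,f_2,\dots$ are distinct nonconstant simple holomorphic eta quotients of weight $k/2$. By Corollary~\ref{co:norm}, after passing to a subsequence we have
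\[
f_j=\prod_{i=1}^m\eta_{d_{i,j}}^{\,c_i},
\]
where $d_{1,j},\dots,d_{m,j}$ are distinct, and where $m$ and the nonzero integers $c_i$ do not depend on $j$. Passing to a further subsequence and renumbering, we may assume that for each pair $r,i$ the ratios $d_{r,j}/d_{i,j}$ $(j=1,2,\dots)$ are either all equal or pairwise distinct. Write $r\sim i$ in the first case. This is an equivalence relation on $\{1,\dots,m\}$.

Fix a class $I$, an index $r\in I$ and $t\in G$. Applying (\ref{eq:hol}) to $f_j$ at the point $t\,d_{r,j}/d_{r,1}$, we get
\[
\sum_{i=1}^m c_i\,K\Bigl(\frac{t}{d_{r,1}}\cdot\frac{d_{r,j}}{d_{i,j}}\Bigr)\geq0.
\]
For $i\in I$ the $i$-th term equals $c_iK(t/d_{i,1})$ for all $j$. For $i\notin I$ it tends to $0$ as $j\to\infty$, because the arguments of $K$ are pairwise distinct. So $\sum_{i\in I}c_iK(t/d_{i,1})\geq0$ for all $t\in G$, and by (\ref{eq:hol}) the eta quotient
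\[
h_I:=\prod_{i\in I}\eta_{d_{i,1}}^{\,c_i}
\]
is holomorphic.

We have $f_1=\prod_I h_I$. If there were more than one class, then $h_I$ and $f_1/h_I$ would be nonconstant holomorphic eta quotients with levels dividing that of $f_1$, contrary to quasi-irreducibility. So there is a single class, which means that the tuples $(d_{i,1})_i$ and $(d_{i,2})_i$ are proportional. By primitivity, each has greatest common divisor $1$, so they are equal. Thus $f_1=f_2$, a contradiction. This proves Mersmann's theorem.\qed

\begin{re}
Cutting an eta quotient along large gaps in its support is also the plan of \cite[\S4]{B1}, where it is done one prime at a time. Sorting boundedly many points into clusters along a subsequence is a standard compactness device. Both of our steps have analogues for integral factorial ratios, where the same kernel $K$ occurs in a quadratic form. There Bell and Bober \cite{BB} bounded the number of factors, and Soundararajan \cite[\S\S2--3]{S} sharpened their bound by splitting lists into well separated parts.
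\end{re}

\section{An explicit bound on the level}\label{sec:explicit}

The subsequences can be replaced by a finite merging process.

\begin{lem}\label{lem:level}
If $\eta^X\neq1$ is a simple holomorphic eta quotient of level $N$ and $n:=\|X\|$, then $N\leq n^{2^{n-1}-1}$.
\end{lem}

In combination with Corollary~\ref{co:norm}, this gives:

\begin{co}\label{co:level}
There is an effective absolute constant $c$ such that every simple holomorphic eta quotient of weight $k/2>0$ has level at most
\[
\exp\exp\bigl(c\,k\log^4(2k)\bigr).
\]
\end{co}

\begin{re}
In the other direction, Bhattacharya \cite{B4} has constructed a simple holomorphic eta quotient of weight $k/2$ and level $2^{2k}$ for every $k\in\N$. We are not aware of an earlier statement of Corollary~\ref{co:level} or of the estimate (\ref{eq:intro}), though we know the thesis \cite{M} only through later accounts of it.
\end{re}

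\begin{proof}[Proof of Lemma~\ref{lem:level}]
Let $S$ be the support of $X$. For nonempty $A\subseteq S$, let $X_A$ agree with $X$ on $A$ and vanish elsewhere, and put $\ell(A):=\lcm(A)/\gcd(A)$. Call $A$ \emph{tight} if
\[
n\,\ell(A)\leq n^{2^{|A|-1}}.
\]
Singletons are tight, so we may choose a partition of $S$ into as few tight sets as possible. By primitivity $\ell(S)=N$, and $|S|\leq n$. It therefore suffices to show that the partition has only one part.

Suppose it has more. By quasi-irreducibility, $\eta^{X_A}$ is not holomorphic for some part $A$. By (\ref{eq:hol}) and (\ref{eq:nearest}), there is an integer $t$ with $\gcd(A)\mid t\mid\lcm(A)$ and $(K*X_A)(t)<0$. For $a\in A$ the integer $1/K(t/a)$ divides $\ell(A)$, so in fact $(K*X_A)(t)\leq-1/\ell(A)$. Since $(K*X)(t)\geq0$, some $b\in S\setminus A$ satisfies
\[
K(t/b)\geq\frac1{n\,\ell(A)}.
\]
Let $B$ be the part containing $b$. For each $p$, the interval spanned by $v_p(A)$ contains $v_p(t)$, and the interval spanned by $v_p(B)$ contains $v_p(b)$. The distance between these intervals is thus at most $|v_p(t/b)|$, whence $\ell(A\cup B)\leq\ell(A)\ell(B)/K(t/b)$. Using $x+y-1\leq xy$ for $x,y\geq1$, we obtain
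\[
n\,\ell(A\cup B)\leq\bigl(n\,\ell(A)\bigr)^2\ell(B)\leq n^{2^{|A|}+2^{|B|-1}-1}\leq n^{2^{|A|+|B|-1}}.
\]
So $A\cup B$ is tight, which contradicts the choice of the partition.
\end{proof}

\end{document}
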